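\documentclass[12pt]{article}
\usepackage{amsfonts, amssymb, amsmath, amsthm}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\thesubsection}{\arabic{subsection}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Erdos}{Erd\H{o}s}
\newtheorem{lemma}{Lemma}

\title{Short proofs of two estimates for the length of the
\Erdos-Herzog-Piranian lemniscate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
For a monic polynomial $p$ of degree $n$, write $|L_p|$ for the length of
the curve
$$
L_p=\{z:\,|p(z)|=1\}\,,
$$
and put $p_0(z)=z^n-1$. Fryntov and Nazarov proved that $|L_p|\le|L_{p_0}|$
for all $p$ near $p_0$, and that $|L_p|\le 2n+O(n^{7/8})$ for all $p$.
We give short proofs of both results. The first follows from the Poincar\'e
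formula on a small sphere. The second, with remainder $O(\sqrt n)$, follows
from the divergence theorem and the Cauchy inequality. A few more lines
reduce the remainder to $O(\log n)$.
\end{abstract}

\subsection{Introduction}

The question whether $p_0(z)=z^n-1$ has the longest lemniscate among the
monic polynomials of its degree goes back to the 1958 paper of \Erdos,
Herzog, and Piranian (\cite{EHP}, Problem 12). The length of $L_{p_0}$ is
$2n+O(1)$. Upper bounds linear in $n$ were found by Dolzhenko \cite{Do}
($4\pi n$, published in 1963), by Borwein \cite{Bo} ($8\pi en$, in 1995), by
Eremenko and Hayman \cite{EH} ($9.173n$, in 1999, along with the case $n=2$),
and by Danchenko \cite{Da} ($2\pi n$, in 2007). In 2008, Fryntov and Nazarov
\cite{FN} reached the correct leading term with the bound $2n+O(n^{7/8})$ and
showed that $p_0$ is a local maximizer. In 2025, Tao \cite{Ta} lowered the
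remainder to $O(\sqrt n)$, then to $O(1)$, and finally answered the question
affirmatively for large $n$. A preprint of Zhang \cite{Zh} from November 2026
treats all degrees. Its argument is long and partly computer-assisted, and it
takes the local theorem of \cite{FN} as an input.

This note is devoted to simple proofs of the two results of \cite{FN}, in the
following form.
\begin{itemize}
\item[(A)] \emph{For each $n$, all monic polynomials $p$ of degree $n$ in some
neighborhood of $p_0$ satisfy $|L_p|\le|L_{p_0}|$. The inequality is strict
unless $p(z)=(z-z_0)^n-c$ with $|c|=1$.}
\item[(B)] \emph{Every monic polynomial $p$ of degree $n$ satisfies
$|L_p|\le 2n+150\sqrt n$.}
\end{itemize}
The proof of (A) in \cite{FN} cuts the plane along a circle, replaces the
lemniscate inside by the zero set of a harmonic polynomial, and controls the
errors by the Stokes formula, transversality estimates, and the Remez
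inequality. We count intersections with the lemniscate itself, and the whole
comparison with $p_0$ becomes one change of variable
(Sections \ref{s:poincare}--\ref{s:local}).

The asymptotic bound of \cite{FN} needs exceptional sets, a grid of squares,
and a Fourier expansion. Tao works with an extremal polynomial supplied by
\cite{EH} and derives his $O(\sqrt n)$ remainder from a general inequality with
five error terms. Our observation is that $\max(|p''/p'|,n)$ obeys essentially
the same integral bound as $|p''/p'|$. A cutoff at height comparable to $n$
therefore costs nothing. It leaves two error terms, each of which takes one
application of the Cauchy inequality
(Sections \ref{s:div} and \ref{s:asymp}).

\subsection{Acknowledgements}

Several ideas below are borrowed. From \cite{FN} come the normalization of $p$,
the scale $a^{2/3}$, the use of non-real roots to detect a loss of length
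(Lemma \ref{l:roots} is a step of their Lemma 1, with a different proof),
formula \eqref{e:length}, and the roles of P\'olya's inequality and of the mean
value $1/\pi$. The Poincar\'e formula was applied to lemniscates by Borwein
\cite{Bo}, and the bound $I(p)\le\pi n\rho$ below is a case of Theorem 2 of
\cite{EH}. The coordinate used in Lemma \ref{l:J} is classical and appears,
for instance, in \cite{Zh}. The closest predecessor of Section \ref{s:asymp} is
\cite{Ta}, where the mean value is also extracted by an integration by parts
with cutoffs in $|p|$ and $|p''/p'|$. None of the results of these papers is
assumed.

\subsection{Notation}

For $n=1$ the lemniscate is a unit circle, so we let $n\ge2$. The letter $p$
always stands for a monic polynomial of degree $n$, and $\sum_\zeta$ for the
sum over the $n-1$ roots of $p'$, repeated according to multiplicity. We write
$A$ for the area, $t_+=\max(t,0)$, and $\cos_+t=(\cos t)_+$.

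Plane vectors are identified with complex numbers. With
$\partial=\frac12(\partial_x-i\partial_y)$, we have $\dv X=2\Re\partial X$ for
a vector field $X$. For an analytic function $f$,
$$
\nabla\log|f|=\overline{f'/f}\,,\qquad \nabla\arg f=i\,\overline{f'/f}\,.
$$

\subsection{The Poincar\'e formula}\label{s:poincare}

Fix $\rho>0$ and split the length as $|L_p|=I(p)+J(p)$, where
$$
I(p)=\int_{L_p}\frac{\rho^2\,|dz|}{\rho^2+|z|^2}\,,\qquad
J(p)=\int_{L_p}\frac{|z|^2\,|dz|}{\rho^2+|z|^2}\,.
$$
By stereographic projection, $I(p)$ is the length of $L_p$ on a sphere of
diameter $\rho$. The Poincar\'e formula (see \cite{Sa}) says that the length of
a finite union of smooth arcs on this sphere is $\pi\rho/2$ times the mean
number of its intersections with a great circle whose pole is uniformly
distributed.

For $\alpha\in\R/2\pi\mathbb Z$ and $-1<\lambda<1$, the map
\begin{equation}\label{e:rotation}
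z\mapsto \rho e^{i\alpha}\,\frac{z+i\lambda\rho}{\rho+i\lambda z}
\end{equation}
is a rotation of the sphere. It takes $\R\cup\{\infty\}$ to a great circle with
pole $i\rho e^{i\alpha}\frac{1+\lambda}{1-\lambda}$, and this pole runs once
through $\C\setminus\{0\}$. Let $N(\alpha,\lambda)$ be the number of points of
$L_p$ on that circle. Writing the normalized spherical area
$\pi^{-1}\rho^2(\rho^2+|z|^2)^{-2}dA$ in the coordinates $\alpha,\lambda$, we get
\begin{equation}\label{e:poincare}
I(p)=\frac\rho4\int_0^{2\pi}\!\!\int_{-1}^1
N(\alpha,\lambda)\,\frac{1-\lambda^2}{(1+\lambda^2)^2}\,d\lambda\,d\alpha\,.
\end{equation}
The constant $2n$ in place of $N$ would give $\pi n\rho$. For small $\rho$, the
polynomial $p_0$ nearly attains this value. Indeed, $L_{p_0}$ has the polar
equation $r^n=2\cos n\vartheta$, so it contains $2n$ arcs from the origin to the
unit circle that meet only at the origin. Hence
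\begin{equation}\label{e:model}
I(p_0)\ge 2n\int_0^1\frac{\rho^2\,dr}{\rho^2+r^2}\ge\pi n\rho-2n\rho^2\,.
\end{equation}

\subsection{A simple problem about real roots}

Let $\mathcal K$ be the compact set of polynomials
$F(z)=z^n+b_2z^{n-2}+\dots+b_n$ with $b_n\in\R$ and $\max_k|b_k|=1$.

\begin{lemma}\label{l:roots}
For every $F\in\mathcal K$ there is $\alpha$ such that the real polynomial
$q_\alpha(t)=\Re F(e^{i\alpha}t)$ has degree $n$ and has a non-real root.
\end{lemma}

\begin{proof}
Put $c(\alpha)=\Re(b_2e^{i(n-2)\alpha})$. If $\cos n\alpha\ne0$, then
$q_\alpha$ has degree $n$, and the sum of the squares of its roots is
$-2c(\alpha)/\cos n\alpha$. Suppose that these roots are always real. Then
$c(\alpha)\cos n\alpha\le0$ for all $\alpha$. This product has mean zero over
$[0,2\pi]$, so it vanishes identically. Thus, whenever $\cos n\alpha\ne0$, all
roots of $q_\alpha$ are $0$. It follows that $\Re F(z)=\Re z^n$ everywhere.
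Since $b_n$ is real, $F=z^n$, which is not in $\mathcal K$.
\end{proof}

\subsection{The local estimate}\label{s:local}

Let $p$ be close to $p_0$. Passing to $e^{-in\beta}p(e^{i\beta}z+z_0)$ moves the
lemniscate rigidly. With suitable small $z_0$ and $\beta$, this brings $p$ to the
form
$$
p=f-1\,,\qquad f(z)=z^n+a_2z^{n-2}+\dots+a_n\,,\qquad a_n\in\R\,,
$$
where $a=\max_k|a_k|^{1/k}$ is small. If $a=0$, we are in the equality case of
(A). Otherwise $f(z)=a^nF(z/a)$ with $F\in\mathcal K$.

\begin{lemma}\label{l:I}
There is $\delta>0$, depending only on $n$, such that for $0<a<\delta$ and
$\rho\ge a$,
$$
I(p)\le\pi n\rho-\delta^2a\,.
$$
\end{lemma}

\begin{proof}
Substituting $z=at$ in \eqref{e:rotation}, we parametrize the great circle as
$aZ(t)$, $t\in\R\cup\{\infty\}$, where
$$
Z(t)=e^{i\alpha}\,\frac{t+i\mu}{1+i\nu t}\,,\qquad
\mu=\frac{\rho\lambda}a\,,\qquad \nu=\frac{a\lambda}\rho\,.
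$$
Note that $|\nu|\le|\mu|$. Since $1-|p|^2=2\Re f-|f|^2$, a real $t$ gives a
point of $L_p$ exactly when it is a root of
$$
P(t)=(1+\nu^2t^2)^n\bigl(2\Re F(Z(t))-a^n|F(Z(t))|^2\bigr)\,,
$$
which is a real polynomial of degree at most $2n$. The set $L_p$ has zero area,
so for almost all $(\alpha,\lambda)$ it misses the point
$aZ(\infty)=\rho e^{i\alpha}/(i\lambda)$. Then $P\not\equiv0$, and $N$ is the
number of distinct real roots of $P$. In particular, $N\le2n$ almost everywhere.

The coefficients of $P$ are continuous functions of $F,\alpha,\mu,\nu,a$, and
$P=2q_\alpha$ when $\mu=\nu=a=0$. By Rouch\'e's theorem, a non-real root of
$q_\alpha$ survives small changes of all these parameters. Lemma \ref{l:roots}
and the compactness of $\mathcal K$ therefore give $\delta\in(0,\frac14)$ with
the following property: for each $F\in\mathcal K$ there is $\alpha_F$ such that
$P$ has a non-real root whenever $|\alpha-\alpha_F|$, $|\mu|$, $|\nu|$, and $a$
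are less than $\delta$.

Thus $N\le2n-2$ almost everywhere on the rectangle $|\alpha-\alpha_F|<\delta$,
$|\lambda|<\delta a/\rho$. Its area is $4\delta^2a/\rho$, and on it the weight
in \eqref{e:poincare} exceeds $\frac12$. The lemma follows from
\eqref{e:poincare}.
\end{proof}

\begin{lemma}\label{l:J}
For all $a,\rho>0$, we have $J(p)\le J(p_0)+24a^2\rho^{-2}I(p)$.
\end{lemma}

\begin{proof}
For $|z|\ge2a$ we have $|z^{-n}f(z)-1|\le2a^2/|z|^2\le\frac12$. So the principal
branch $g(z)=z\,(z^{-n}f(z))^{1/n}$ is analytic there, and
$|g(z)-z|\le2a^2/|z|$. By the Cauchy estimate on the disk of radius $|z|/2$
about $z$,
$$
|g'(z)-1|\le\varepsilon:=\frac{8a^2}{|z|^2}\le\frac12
\qquad\text{on } U=\{z:\,|z|\ge4a\}\,.
$$
Any two points of $U$ are joined in $U$ by a path at most $\pi/2$ times as long
as the segment between them, so $g$ is injective on $U$. Also $p_0\circ g=p$.
Hence $g$ maps $L_p\cap U$ one-to-one into $L_{p_0}$.

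Let $\omega(z)=|z|^2/(\rho^2+|z|^2)$. On $U$ we have $|g|\ge(1-\varepsilon)|z|$,
whence
$$
\omega(g)\,|g'|\ge(1-\varepsilon)^3\omega(z)\ge(1-3\varepsilon)\,\omega(z)
=\omega(z)-\frac{24a^2}{\rho^2+|z|^2}\,.
$$
The integral of the left hand side over $L_p\cap U$ is at most $J(p_0)$. Outside
$U$ we simply have $\omega(z)\le16a^2/(\rho^2+|z|^2)$. Integrating these two
inequalities over the corresponding parts of $L_p$ finishes the proof.
\end{proof}

Take $\rho=a^{2/3}$. For $a<\delta$, the two lemmas and \eqref{e:model} give
$$
|L_p|-|L_{p_0}|\le-\delta^2a+2n\rho^2+\frac{24\pi na^2}\rho
\le-\delta^2a+78n\,a^{4/3}\,.
$$
This is negative for small $a>0$, and (A) is proved.

\subsection{The divergence formula}\label{s:div}

From now on $p$ is arbitrary. We use the divergence theorem for bounded vector
fields that are locally Lipschitz off a finite set and have integrable
divergence. This version follows from the usual one by removing small disks
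around the exceptional points. Put
$$
\psi=\frac{p''}{p'}=\sum_\zeta\frac1{z-\zeta}\,,\qquad
\theta=\arg\Bigl(-\frac{p\psi}{p'}\Bigr)\,.
$$
On $L_p$, the field $s=p\,|p'|/p'$ is the outward unit normal to $\{|p|<1\}$.
Since $2\partial s=2|p'|-s\psi$, we get
\begin{equation}\label{e:length}
|L_p|=\iint_{\{|p|<1\}}\bigl(2|p'|+|p|\,|\psi|\cos\theta\bigr)\,dA\,.
\end{equation}

We shall need three integral bounds. Let
$$
\Omega=\{z:\,|p(z)|<2\}\,,\qquad M=\max(|\psi|,n)\,.
$$
P\'olya's inequality states that the area of $\{|p|\le R\}$ is at most
$\pi R^{2/n}$ for every monic $p$ of degree $n$ (see \cite{Ra}, Theorems 5.2.5
and 5.3.5). Thus $A(\Omega)\le\pi4^{1/n}\le\pi(1+3/n)$. Since
$$
M\le n+\sum_\zeta\Bigl(\frac1{|z-\zeta|}-1\Bigr)_+
$$
and each term of the sum has integral $\pi$ over the plane,
\begin{equation}\label{e:M}
\iint_\Omega M\,dA\le nA(\Omega)+\pi(n-1)\le2\pi(n+1)\,.
\end{equation}
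Next, $p$ and $\psi$ take each value at most $n$ times. The changes of variable
$w=p(z)$ and $w=\psi(z)$ give
\begin{equation}\label{e:energy}
\iint_\Omega|p'|^2\,dA\le4\pi n\,,\qquad
\iint_\C\frac{|\psi'|^2}{M^3}\,dA
\le n\iint_\C\frac{dA(w)}{\max(|w|,n)^3}=3\pi\,.
\end{equation}

\subsection{The asymptotic estimate}\label{s:asymp}

We bound $\cos\theta$ in \eqref{e:length} by $\cos_+\theta$ and then replace
the latter by its mean value $1/\pi$, subtracting a divergence. The function
$$
h(t)=\int_0^t\Bigl(\cos_+\tau-\frac1\pi\Bigr)\,d\tau
$$
is $2\pi$-periodic, with $|h|\le1$ and $|h'|\le1$. Define
$$
u=\min(|p|,\,2-|p|)_+\,,\qquad
v=\min\Bigl(1,\frac{\pi|\psi|}n\Bigr)\,,\qquad
\mathbf e=\frac{i\bar\psi}{|\psi|}\,.
$$
The field $X=uv\,h(\theta)\,\mathbf e$ is bounded, vanishes outside $\Omega$,
and is locally Lipschitz off the roots of $pp'p''$.

\begin{lemma}\label{l:div}
Almost everywhere in $\Omega$,
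$$
\bigl|\dv X+uv\,|\psi|\,h'(\theta)\bigr|\le2|p'|+3\pi\frac{|\psi'|}M\,.
$$
\end{lemma}

\begin{proof}
We have $\nabla\theta=-|\psi|\,\mathbf e+\nabla\arg p+\nabla\arg\psi$ and
$|\dv\mathbf e|\le|\psi'/\psi|$. By the product rule, the left hand side is at
most
$$
|\nabla u|+u\Bigl|\frac{p'}p\Bigr|+|\nabla v|+2v\Bigl|\frac{\psi'}\psi\Bigr|\,.
$$
It remains to note that $|\nabla u|\le|p'|$, $u\le|p|$,
$|\nabla v|\le\pi|\psi'|/M$, and $v\le\pi|\psi|/M$.
\end{proof}

The functions $|\psi|$ and $|\psi'|/M$ are integrable over $\Omega$ by
\eqref{e:M} and \eqref{e:energy}. So the divergence theorem applies to $X$ on a
large disk and gives $\iint_\Omega\dv X\,dA=0$. Now write
$$
u|\psi|\cos_+\theta=uv\,|\psi|\,h'(\theta)+m\,,\qquad
m=u|\psi|\Bigl((1-v)\cos_+\theta+\frac v\pi\Bigr)\,.
$$
We always have $m\le|\psi|$. Where $|\psi|\ge n/\pi$, we have $v=1$ and
$m\le|\psi|/\pi$. Hence $m\le M/\pi$ everywhere. Since $u=|p|$ on $\{|p|<1\}$,
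formula \eqref{e:length} and Lemma \ref{l:div} yield
\begin{equation}\label{e:main}
|L_p|\le\iint_\Omega\bigl(2|p'|+u|\psi|\cos_+\theta\bigr)\,dA
\le\iint_\Omega\Bigl(m+4|p'|+3\pi\frac{|\psi'|}M\Bigr)\,dA\,.
\end{equation}
By \eqref{e:M}, the term $m$ contributes at most $2n+2$. By the Cauchy
inequality, \eqref{e:M}, and \eqref{e:energy},
$$
\iint_\Omega|p'|\,dA\le\sqrt{4\pi n\,A(\Omega)}\le2\pi\sqrt{n+3}\,,\qquad
\iint_\Omega\frac{|\psi'|}M\,dA\le\sqrt{3\pi\cdot2\pi(n+1)}\,.
$$
Therefore
$$
|L_p|\le2n+2+8\pi\sqrt{n+3}+3\pi^2\sqrt{6(n+1)}\le2n+150\sqrt n\,,
$$
and (B) is proved.

\subsection{A smaller remainder}

This section is not needed for (A) or (B). Fryntov and Nazarov expected
exponents below $1/2$ to be hard to reach, so it is worth recording that
\eqref{e:main} already gives a logarithmic remainder.

We claim that
$$
m+4|p'|\le\frac M\pi+\frac{8\pi|p'|^2}n
+\frac{16\pi^2}{n^2}\,|p'|\,|\psi|^2\,\mathbf 1_{\{|p'|<n\}}\,.
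$$
If $|\psi|\le\frac n{2\pi}$, add the inequalities $m\le\frac n{2\pi}$ and
$4|p'|\le\frac n{2\pi}+\frac{8\pi|p'|^2}n$. If $|\psi|>\frac n{2\pi}$, then
$4|p'|$ is bounded by the second term on the right when $|p'|\ge n$, and by the
third when $|p'|<n$. The second term has integral $O(1)$ over $\Omega$ by
\eqref{e:energy}. So does the third, since the change of variable $w=p'(z)$ gives
$$
\iint_{\{|p'|<n\}}|p'|\,|\psi|^2\,dA
=(n-1)\iint_{\{|w|<n\}}\frac{dA(w)}{|w|}\le2\pi n^2\,.
$$

To treat $|\psi'|/M$, let $B$ be the union of the disks of radius $n^{-3/2}$
about the roots of $p'$, so that $A(B)\le\pi n^{-2}$. From
$M\le n^2+\sum_\zeta(|z-\zeta|^{-1}-n)_+$ we get $\iint_BM\,dA\le2\pi$. The
Cauchy inequality and \eqref{e:energy} then give
$\iint_B|\psi'|M^{-1}\,dA\le\pi\sqrt6$. On the rest of $\Omega$,
$$
\iint_{\Omega\setminus B}\frac{|\psi'|}M\,dA
\le\frac1n\sum_\zeta\iint_{\Omega\setminus B}\frac{dA(z)}{|z-\zeta|^2}
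\le3\pi\log n+A(\Omega)\,.
$$
Substituting these bounds in \eqref{e:main}, we arrive at
$$
|L_p|\le2n+O(\log n)\,.
$$
This is weaker than the bound $2n+O(1)$ of \cite{Ta}, but it uses no information
about the location of the critical points.

\begin{thebibliography}{10}

\bibitem{EHP} P. \Erdos, F. Herzog, and G. Piranian, \emph{Metric properties of
polynomials}, J. Anal. Math. 6 (1958), 125--148.

\bibitem{Do} E.P. Dolzhenko, \emph{Some metric properties of algebraic
hypersurfaces}, Izv. Akad. Nauk SSSR Ser. Mat. 27 (1963), 241--252. (Russian)

\bibitem{Bo} P. Borwein, \emph{The arc length of the lemniscate $|p(z)|=1$},
Proc. Amer. Math. Soc. 123 (1995), 797--799.

\bibitem{EH} A. Eremenko and W. Hayman, \emph{On the length of lemniscates},
Michigan Math. J. 46 (1999), 409--415.

\bibitem{Da} V.I. Danchenko, \emph{The lengths of lemniscates. Variations of
rational functions}, Sb. Math. 198 (2007), 1111--1117.

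\bibitem{FN} A. Fryntov and F. Nazarov, \emph{New estimates for the length of the
\Erdos-Herzog-Piranian lemniscate}, in Linear and Complex Analysis,
Amer. Math. Soc., Providence, 2009. Also arXiv:0808.0717.

\bibitem{Ta} T. Tao, \emph{The maximal length of the \Erdos-Herzog-Piranian
lemniscate in high degree}, arXiv:2512.12455 (2025).

\bibitem{Zh} T. Zhang, \emph{A proof of the \Erdos-Herzog-Piranian lemniscate
conjecture}, arXiv:2611.12830 (2026).

\bibitem{Sa} L.A. Santal\'o, \emph{Integral geometry and geometric probability},
Addison-Wesley, Reading, 1976.

\bibitem{Ra} T. Ransford, \emph{Potential theory in the complex plane},
Cambridge University Press, Cambridge, 1995.

\end{thebibliography}
\end{document}
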